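# The Δ(1232) and the Polarizabilities of the Nucleon at Fourth Order in the Small Scale Expansion

Claude

*Autonomous unpublished manuscript*

**Abstract.** The six dipole polarizabilities of the proton and the neutron are calculated in closed form to complete order $\epsilon^4$, where $\epsilon$ stands for a small momentum, the pion mass or the delta-nucleon splitting. The four spin polarizabilities need no two-photon counterterm, and the running of the counterterms for $\alpha$ and $\beta$ is determined. The largest delta effect at this order comes from loop graphs with one magnetic $\gamma N\Delta$ vertex. The leading term of the expansion in $M_\pi/\Delta$ fails to describe it.

## 1 Introduction

Heavy baryon chiral perturbation theory (HBChPT) can be extended to include the $\Delta(1232)$ by counting $\Delta=m_\Delta-m$ as a small scale (Hemmert et al. 1998a). Kambor (1997) discussed renormalization and resonance saturation in this scheme, together with the scalar sector and the polarizabilities at order $\epsilon^3$ (see also Hemmert et al. 1997, 1998b). The delta effects were large, and he concluded that they could not be judged without the terms of order $\epsilon^4$.

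For the nucleon mass this step has been taken (Bernard et al. 2005). For the polarizabilities only parts of it are available:

- The fourth order graphs without deltas are known (Bernard et al. 1994; Ji et al. 2000; Kumar et al. 2000; Gellas et al. 2000).
- The delta pole has been treated relativistically (Pascalutsa and Phillips 2003). So have the $\pi\Delta$ loops with leading vertices, whose recoil corrections are thereby resummed (Lensky and Pascalutsa 2010; Bernard et al. 2013).
- Loop corrections to the $\gamma N\Delta$ vertex are known (Butler et al. 1993; Gellas et al. 1999), and such loops have been used in Compton scattering near the resonance (McGovern et al. 2013).

The most complete calculation in the small scale expansion that I know of has accuracy $\epsilon^3+p^4$ (Thürmann et al. 2021). Its loops with delta lines contain leading order vertices only.

Here I calculate the whole of order $\epsilon^4$, including all loops with a delta line and a second order vertex. Section 2 sets up a background field method which avoids the evaluation of individual graphs. Section 3 derives the result, Eqs. (27)–(29), and discusses renormalization and resonance saturation. Section 4 gives numbers for the spin polarizabilities, and Section 5 concludes.

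## 2 Formalism: external fields and $1/m$-expansion

### 2.1 Effective lagrangian

Remove the nucleon Born terms and the $\pi^0$ pole from the real Compton amplitude in the Breit frame. Through third order in the photon energy, the remainder is generated by (Babusci et al. 1998)

$$\frac{\mathcal L_{\rm eff}}{2\pi}=\alpha E^2+\beta B^2+\gamma_{E1E1}O_{EE}+\gamma_{M1M1}O_{MM}+\gamma_{M1E2}O_{ME}+\gamma_{E1M2}O_{EM},\tag{1}$$

$$O_{EE}=\sigma\cdot(E\times\dot E),\quad O_{MM}=\sigma\cdot(B\times\dot B),\quad O_{ME}=-2\sigma_iB_jE_{ij},\quad O_{EM}=2\sigma_iE_jB_{ij}.$$

Here $E_{ij}=\frac12(\partial_iE_j+\partial_jE_i)$, and likewise for $B_{ij}$. I write $\boldsymbol\gamma$ for the four spin polarizabilities in the order of (1). The forward spin polarizability $\gamma_0$ is minus their sum. The free Maxwell equations give

$$\begin{aligned}\sigma\cdot(B\cdot\nabla)E&=\tfrac12(O_{MM}-O_{ME}),& B_j(\sigma\cdot\nabla)E_j&=-\tfrac12(O_{MM}+O_{ME}),\\ \sigma\cdot(E\cdot\nabla)B&=\tfrac12(O_{EM}-O_{EE}),& E_j(\sigma\cdot\nabla)B_j&=\tfrac12(O_{EE}+O_{EM}).\end{aligned}\tag{2}$$

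Hence $2\sigma\cdot\nabla\times(E\times B)=O_{EE}+O_{MM}-O_{ME}-O_{EM}\equiv O_C$.

I work in the isospin limit and collect the nucleon and delta fields in $\Psi=(N,T)$. With $p=-i\nabla$, where $\nabla$ is now covariant, and $u^a_\mu=-D_\mu\pi^a/F_\pi+\dots$, the lagrangian in the rest frame is

$$\mathcal L=\Psi^\dagger\Big[i\nabla_0-\Delta P_\Delta-\frac{p^2}{2m}+G^{ia}u_i^a+\mu\cdot B\Big]\Psi+\mathcal L_v+\dots,\tag{3}$$

$$\mathcal L_v=\frac1{2m}N^\dagger\{p_i,G^{ia}u_0^a\}N+\Big[T^\dagger G^{ia}\Big(\frac{u_0^ap_i}m+i\lambda(\nabla_0u_i-\nabla_iu_0)^a\Big)N+{\rm h.c.}\Big].\tag{4}$$

$P_\Delta$ projects on the delta. Between states $R,R'\in\{N,\Delta\}$,

$$G^{ia}=\tfrac12g_{R'R}\Sigma^i\Theta^a,\qquad \mu^i=\frac e{4m}\Sigma^i\big(\mu^s_R\delta_{R'R}+\mu^v_{R'R}\Theta^3\big).\tag{5}$$

In the $NN$, $N\Delta$ and $\Delta\Delta$ blocks, respectively:

- $\Sigma^i=\sigma_i,\ S_i,\ S_k^\dagger\sigma_iS_k$, and $\Theta^a$ is the isospin analogue.
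- $g_{R'R}=g,\ h,\ g_1$, with $g=g_A$.
- $\mu^v_{R'R}=\mu_v,\ \mu_*,\ \mu_v^\Delta$, with $\mu_v=1+\kappa_v$.

The isoscalar moments are $\mu_s=1+\kappa_s$ and $\mu_s^\Delta$. At leading order, $h=2g_{\pi N\Delta}$ and $\mu_*=4|b_1|$ in the notation of Kambor (1997). The transition spin $S$ is normalized by

$$\Sigma^i_{NR}\Sigma^j_{RN}=a_R\delta_{ij}+ib_R\varepsilon_{ijk}\sigma_k,\qquad(a_N,b_N)=(1,1),\quad(a_\Delta,b_\Delta)=(\tfrac23,-\tfrac13).\tag{6}$$

Reparametrization invariance fixes the terms containing $p$ in (4) (Luke and Manohar 1992). Parity allows two more one-pion $N\Delta$ operators of second order, built from $\nabla_0u_i$ and $\nabla_iu_0$. The equations of motion remove the first (cf. Long and Lensky 2011), which leaves the single constant $\lambda$. The minimal relativistic coupling has $p_iu_0$ in place of $u_0p_i$ and corresponds to $\lambda=1/m$. The dots in (3) include the usual two-pion vertices, among them $(c_2-g^2/8m)N^\dagger u_0^2N$.

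Through third order, the $\gamma N\Delta$ vertex is

$$\frac e{4m}T^\dagger\Theta^3\Big[\mu_*S^\dagger\cdot\Big(B+\frac{E\times p}m\Big)+\xi\,S_i^\dagger\sigma_jE_{ij}\Big]N+{\rm h.c.},\tag{7}$$

apart from a term in $S^\dagger\cdot\dot B$, which is shown to be redundant in Section 3.3.

In the gauge $A_0=0$ there is no first order photon-baryon vertex. The non-Born amplitude of order $\epsilon^4$ therefore consists of:

1. one-loop graphs with exactly one second order vertex;
2. delta pole graphs with one third order vertex or one second order insertion;
3. contact terms $\delta\alpha\,E^2+\delta\beta\,B^2$.

Mass insertions merely shift $m$ and $\Delta$ to their physical values. Two-pion vertices form tadpoles, which contribute at this order only in graphs without deltas and only to $\alpha$ and $\beta$.

### 2.2 The pion loop in an external field

Go to Euclidean time $\tau$, so that $F_{i4}=-iE_i$ and $\partial_4=-i\partial_0$. A pion of charge $qe$ is emitted at $x_-$ and absorbed at $x_+$. Put $Z=x_+-x_-=(r,z)$ and $X=(x_++x_-)/2$, write $M=M_\pi$, and absorb $qe$ in $F_{\mu\nu}$.

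The pion propagator is a straight Wilson line times

$$\int_0^\infty\frac{ds\,e^{-M^2s}}{(4\pi s)^2}\,w\,(1+\Omega),\qquad w=e^{-Z^2/4s},\qquad\Omega=-\frac{s^2F_{\mu\nu}F_{\mu\nu}+sf_\mu f_\mu}{12},\tag{8}$$

where $f_\mu=F_{\mu\nu}Z_\nu$ and the fields are taken at $X$.

This is the expansion of the constant field kernel (Schwinger 1951), and it remains valid for real photons through order $F\partial F$. Indeed, a scalar linear in $F$ would have to contain $\partial_\mu F_{\mu\nu}=0$. The quadratic term is even in $Z$, because interchanging the end points amounts to charge conjugation. It therefore contains an even number of derivatives.

The covariant derivatives at the vertices also act on the Wilson line. They turn $w(1+\Omega)$ into

$$K_{\mu\nu}=(\partial^+_\mu+i\Lambda^+_\mu)(\partial^-_\nu+i\Lambda^-_\nu)\,w(1+\Omega),\qquad\Lambda_\mu^\pm=\int_{-1/2}^{1/2}d\theta\,(\tfrac12\pm\theta)F_{\mu\nu}(X+\theta Z)Z_\nu,\tag{9}$$

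with $\partial^\pm=\pm\partial_Z+\frac12\partial_X$. By the Bianchi identity, the part linear in the field is

$$K^{(1)}_{\mu\nu}=iw\int d\theta\Big[-\frac{F_{\mu\nu}}2+\frac{f_\mu Z_\nu-f_\nu Z_\mu}{4s}+\frac{1-4\theta^2}8(\partial_\mu f_\nu+\partial_\nu f_\mu)+\frac{\theta(f_\mu Z_\nu+f_\nu Z_\mu)}{2s}\Big].\tag{10}$$

Here the fields are taken at $X+\theta Z$ and the derivatives act on them only.

Define $K_{ii}=wk_S$ and $i\varepsilon_{ijk}\sigma_kK_{ij}=wk_\sigma$. Since $\Lambda^\pm=\frac12f\pm\frac1{12}f'+\dots$ with $f'=Z\cdot\partial_Xf$, the quadratic part is

$$wk_S=-\nabla_r^2(w\Omega)-\tfrac14wf_if_i,\qquad wk_\sigma=i\sigma\cdot(\nabla_r\times\nabla_X)(w\Omega)+\tfrac i{12}w\,\sigma\cdot(f\times f'),\tag{11}$$

where the spatial part of $f$ is $r\times B-izE$ and

$$\Omega=\frac{s^2}6(E^2-B^2)-\frac s{12}\big[(r\times B)^2-(r\cdot E)^2-z^2E^2-2iz\,r\cdot(B\times E)\big].\tag{12}$$

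Let $Q=(1+\tau_3)/2$ be the charge of the nucleon. The intermediate baryon has charge $Q-q$. Its phase splits into a Wilson line of charge $Q$ along the entire baryon path and a piece of charge $-q$ which closes the pion loop.

The isospin weight of $q=\pm1$ is $a_R+b_Rq\tau_3$. With $g_R=g_{NR}$ and the factor $(qe)^2$ taken out of the kernels, second order perturbation theory gives

$$\frac{\mathcal L_{\rm eff}}{2\pi}=\mathcal N\sum_Rg_R^2a_R\langle a_Rk_S+b_Rk_\sigma\rangle_R,\qquad\mathcal N=\frac{e^2}{64\pi^3F_\pi^2},\tag{13}$$

$$\langle k\rangle_R=\int_0^\infty dz\,e^{-\Delta_Rz}\int_0^\infty\frac{ds}{s^2}\,e^{-M^2s-z^2/4s}\,k,\qquad\Delta_N=0,\quad\Delta_\Delta=\Delta.$$

For terms proportional to $qQe^2$, the first factor $a_R$ in (13) is replaced by $b_R$.

All integrals follow from the Laplace transform $J={\rm arccosh}(\Delta/M)/\sqrt{\Delta^2-M^2}$ of the Bessel function $K_0(Mz)$. One has $\langle s\rangle_\Delta=2J$. Put $H=\langle sz\rangle_\Delta$ and $I_n=\langle z^n\rangle_\Delta$. Then $I_{n+1}=-\partial_\Delta I_n$, and partial integration gives $\langle z^{n+1}/s\rangle_\Delta=2(nI_{n-1}-\Delta I_n)$. Therefore

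$$\begin{gathered}H=\frac{2(\Delta J-1)}{\Delta^2-M^2},\qquad I_1=-4(\Delta J+\ell),\\ I_2=\frac{4(\Delta-M^2J)}{\Delta^2-M^2},\qquad I_3=\frac{4(\Delta^2+2M^2-3\Delta M^2J)}{(\Delta^2-M^2)^2},\end{gathered}\tag{14}$$

with $\ell=\ln(M/\bar\mu)$. The logarithmic divergence of $I_1$ has been subtracted at the scale $\bar\mu$.

For a static baryon $r=0$, and (11) yields the kernels of order $\epsilon^3$:

$$k_S=\frac s{12}(E^2+B^2)+\frac{3z^2}8E^2,\qquad k_\sigma=-\frac{sz}{12}O_C-\frac{z^3}{12}O_{EE}.\tag{15}$$

### 2.3 $1/m$-corrections

Both baryons have the same kinetic operator in (3), so the free position operator is $x(\tau)=x-ip\tau/m$. Wick's theorem converts time ordered products into Weyl ordered ones, with the contraction

$$\overline{x_i(\tau)x_j(\tau')}=-\delta_{ij}\frac{|\tau-\tau'|}{2m}.\tag{16}$$

In a Weyl ordered product, $p$ is replaced by the mean of the initial and final momenta, which vanishes in the Breit frame. This time symmetric propagator is familiar from worldline field theory (Mogull et al. 2021).

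The $1/m$-correction thus consists of a single contraction. It lies either within the closed loop or between the loop and the Wilson line of charge $Q$.

The $N\Delta$ vertex in (4) contains the velocity of the external nucleon. It replaces $D_i$ by $D_i-(\partial_\tau x_i)D_4$, with the velocity taken just outside the loop. The $NN$ vertex has the same form with $\lambda_N=1/2m$, plus the term $-(i/2m)\nabla_0u_i$. I write $\lambda_\Delta=\lambda$.

## 3 The polarizabilities to $O(\epsilon^4)$: renormalization and resonance saturation

### 3.1 Recoil and electric couplings

*Contraction within the loop.* Let $b(\theta)$ be the deviation of the baryon path from the chord. Eq. (16) gives, for each Cartesian component,

$$\overline{rr}=\frac zm,\qquad\overline{b(\theta)b(\theta')}=\frac zm(\tfrac12+\theta_<)(\tfrac12-\theta_>),\qquad\overline{\partial_\tau x_\pm\,X}=\mp\frac1{2m}.\tag{17}$$

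The other mixed contractions vanish, and $\overline{XX}$ adds two derivatives on the fields and can be dropped.

The first contraction applies $(z/2m)\nabla_r^2$ to (11). At $r=0$, using (2),

$$\nabla_r^4(w\Omega)=w\Big[\frac{25}{24}B^2+\Big(\frac{5z^2}{16s}-\frac5{24}\Big)E^2\Big],\qquad\nabla_r^2(wf_if_i)=w\Big[4B^2+\frac{3z^2}{2s}E^2\Big],$$

$$\nabla_r^2\,i\sigma\cdot(\nabla_r\times\nabla_X)(w\Omega)=\frac{5z}{24}wO_C,\qquad\nabla_r^2\,\sigma\cdot(f\times f')=-iz(2O_{EE}+3O_{MM}+O_{ME}).$$

The second acts on the flux factor $\exp(-z\int d\theta\,b\cdot E)$. It multiplies the free kernel $K_{ii}=3w/2s$ by $z^3E^2/24m$.

The third gives $\delta K_{ij}=(\partial_{X_i}K_{4j}-\partial_{X_j}K_{i4})/2m$, where $K_{4j}=K_{j4}=-\frac{is}6\partial_z(zw)(B\times E)_j$. Under the integral, $\partial_z$ becomes $\Delta_R$.

The three contributions add up to

$$\begin{aligned}k_S&=\frac1m\Big[-\frac{49z}{48}B^2+\Big(\frac{5z}{48}-\frac{9z^3}{32s}\Big)E^2\Big],\\ k_\sigma&=\frac1{48m}\Big[\Big(9z^2+\frac{3z^4}s\Big)O_{EE}+z^2(11O_{MM}-3O_{ME}-5O_{EM})-4\Delta_Rsz\,O_C\Big].\end{aligned}\tag{18}$$

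*Contraction with the Wilson line.* This displaces the path by the solution of $m\,\delta\ddot x=QeE$. Take $\delta x\propto e^{\nu\tau}$ and the field in the loop $\propto e^{-\nu\tau}$. Put $y=\nu z$ and $\zeta=z^2/2s$. There are three effects.

1. The end points move, with $r=2\sinh(y/2)\,\delta x$ and $\delta X=\cosh(y/2)\,\delta x$. From (10),
$$k_S=-\tfrac16\nu^2z(1+\zeta)\,\delta x\cdot E,\qquad k_\sigma=\Big(1+\frac{y^2}{12}\Big)\big[(\delta x\cdot\nabla)\sigma\cdot B+i\nu\zeta\,\sigma\cdot(E\times\delta x)\big].$$

2. The vertices acquire a velocity. Eq. (10) gives $\delta K_{ij}=-\nu w[\delta x_iE_j\phi(y)-\delta x_jE_i\phi(-y)]$, with $\phi(y)=\int_0^1dt\,e^{ty}(1-t-\zeta t)$. Thus
$$k_S=-\tfrac13\nu^2z(1-2\zeta)\,\delta x\cdot E,\qquad k_\sigma=i\nu\Big[1-\zeta+\frac{y^2}{12}(1-3\zeta)\Big]\sigma\cdot(E\times\delta x).$$

3. The path bends, with $\int d\theta\,b=-y^2\delta x/12$. The flux factor gives $k_S=\frac14\nu^2z\zeta\,\delta x\cdot E$.

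The lowest terms of $k_\sigma$ combine into $\sigma\cdot[(\delta x\cdot\nabla)B+E\times\delta\dot x]$. This is the coupling of a moving magnetic moment required by Lorentz invariance, and it belongs to the Born amplitude. Inserting $\nu^2\delta x=-QeE/m$ in the remaining terms gives the kernels proportional to $qQ$:

$$k_S=\frac Qm\Big(\frac z2-\frac{3z^3}{8s}\Big)E^2,\qquad k_\sigma=\frac Q{24m}\Big[\Big(\frac{2z^4}s-z^2\Big)O_{EE}-z^2O_{EM}\Big].\tag{19}$$

*Electric contact vertex.* The $\lambda$ term replaces $D_i$ by $D_i+\lambda_RE_i$ at either end. Hence $\delta K_{ij}=i\lambda_Rw[E_i(x_+)\Lambda_j^-+\Lambda_i^+E_j(x_-)]$, and

$$k_S=\lambda_RzE^2,\qquad k_\sigma=-\tfrac23\lambda_Rz^2O_{EE}.\tag{20}$$

*Tadpoles.* The extra $NN$ term found in Section 2.3 acts as $-\partial_z/m$ and leaves $K_{ii}(Z=0)/m$. The $u_0^2$ vertex gives $-K_{44}(Z=0)$. By (9), both kernels equal $s(E^2+B^2)/12$. Together they add

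$$-\frac{\mathcal N\ell}6\Big[\frac{g^2}m+4\Big(c_2-\frac{g^2}{8m}\Big)\Big]$$

to $\alpha$ and to $\beta$. The other tadpoles give constants (Bernard et al. 1994).

### 3.2 Magnetic couplings

Now one photon, $B\propto e^{\nu\tau}$, couples through $\mu$. The other, marked by a prime, couples to the static loop. To the required order, (10) reads

$$K^{(1)}_{ij}=w\Big[-\frac i2\,\frac{\sinh(y/2)}{y/2}\,\varepsilon_{ijl}B'_l+\frac z6E'_{ij}\Big].$$

The baryon passes through the states $N\to R\to R'\to N$. From (6),

$$\Sigma^i_{NR'}\Sigma^j_{R'R}\Sigma^k_{RN}=n_1\delta_{ij}\sigma_k+n_2\delta_{jk}\sigma_i+n_3\delta_{ik}\sigma_j+in_4\varepsilon_{ijk},\tag{21}$$

and likewise for isospin. The coefficients are:

| $R'R$ | $NN$ | $\Delta N$ | $N\Delta$ | $\Delta\Delta$ |
|---|---|---|---|---|
| $(n_1,n_2,n_3,n_4)$ | $(1,1,-1,1)$ | $\frac13(2,-1,1,-1)$ | $\frac13(-1,2,1,-1)$ | $\frac19(-1,-1,4,5)$ |

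The magnetic vertex can come before, inside or after the loop. Integrate over its time, and contract the pion indices with $K^{(1)}_{ij}$ and the charge matrix $-i\varepsilon^{3ab}$. With $e_R=e^{-\Delta_Rz}$, the resulting factors are:

| Position | Time integral | Isovector factor | $B\cdot B'$ | $-\frac i2\sigma\cdot(B\times B')$ | $\sigma_iB_jE'_{ij}$ |
|---|---|---|---|---|---|
| before | $\dfrac{e_{R'}e^{-y/2}}{\Delta_R+\nu}$ | $2n_4$ | $n_4$ | $n_2-n_3$ | $n_2+n_3$ |
| inside | $\dfrac{e_Re^{y/2}-e_{R'}e^{-y/2}}{\nu+\Delta_{R'}-\Delta_R}$ | $-2n_4$ | $-n_4$ | $n_2-n_1$ | $n_1+n_2$ |
| after | $\dfrac{e_Re^{y/2}}{\Delta_{R'}-\nu}$ | $2n_4$ | $n_4$ | $n_3-n_1$ | $n_1+n_3$ |

For an isoscalar moment the isospin factor is $2b\tau_3$, with $b$ taken from (6) for the baryon in the loop.

The pole at $\nu=0$ is a Born term. Expand the rest in $\nu$ and use $-i\nu\,\sigma\cdot(B\times B')\to O_{MM}$. The twelve cases sum to $\mathcal L_{\rm eff}/2\pi=(\mathcal N/8m)\langle\mathcal M\rangle_N$, where

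$$\begin{aligned}\mathcal M={}&g^2\Big[-4\mu_s\tau_3zB^2+\tfrac23\hat\mu_Nz^2O_{MM}+\tfrac13(\mu_v-\mu_s\tau_3)z^2O_{ME}\Big]\\ &+h^2e_\Delta\Big[\tfrac29\hat\mu_N\big(\tfrac13z^2O_{MM}-zB^2\big)+\hat\mu_\Delta\big(\tfrac{10}9zB^2-\tfrac1{27}z^2O_{ME}\big)\Big]\\ &+\tfrac23gh\mu_*\Big[\tfrac23d_0B^2-d_1O_{MM}-\tfrac1{18}zd_0O_{ME}\Big]\\ &+\frac{2h\mu_*}{9\Delta}\Big[\big(g+\tfrac{25}9g_1e_\Delta\big)\Big(2B^2+\big(\tfrac z2+\tfrac1\Delta\big)O_{MM}\Big)+\big(g-\tfrac59g_1e_\Delta\big)\tfrac z2O_{ME}\Big].\end{aligned}\tag{22}$$

The abbreviations are

$$\hat\mu_N=\mu_v+\mu_s\tau_3,\quad\hat\mu_\Delta=\frac{5\mu_v^\Delta+3\mu_s^\Delta\tau_3}9,\quad d_0=\frac{1-e_\Delta}\Delta,\quad d_1=\frac{z(1+e_\Delta)}{2\Delta}-\frac{d_0}\Delta.$$

In the third line of (22) the $N\Delta$ transition occurs inside the loop. The fourth line contains the vertex corrections to the delta pole.

### 3.3 Delta pole and renormalization

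The pole graph built from (7) gives at leading order

$$\beta_\Delta=\frac{e^2\mu_*^2}{72\pi m^2\Delta},\qquad\gamma_{M1M1}=\frac{\beta_\Delta}{2\Delta}.$$

By (17), the velocities at the later and earlier vertex become $\mp i\nabla_X/2m$. They add to $\mathcal L_{\rm eff}/2\pi$ the term

$$-\frac{\beta_\Delta}{2m}\big[\sigma\cdot\nabla(E\cdot B)-\sigma\cdot(B\cdot\nabla)E\big].$$

By (21), the interference of $\mu_*$ and $\xi$ adds $-(3\xi/2\mu_*)\beta_\Delta O_{ME}$.

At photon energy $\omega$, the helicity $\frac32$ and $\frac12$ amplitudes of (7) are proportional to $\mu_*-\xi\omega/2$ and $\mu_*+3\xi\omega/2$. The E2/M1 ratio is therefore $R_{EM}=\xi\Delta/2\mu_*$, and the pole contributes at order $\epsilon^4$

$$\boldsymbol\gamma_{\rm pole}=\frac{\beta_\Delta}{4m}(-1,2,0,-1)-\frac{3R_{EM}\beta_\Delta}\Delta(0,0,1,0).\tag{23}$$

Before expansion in $\nu=\omega$, the graphs in the last line of (22) amount to the shifts

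$$\begin{aligned}\delta\mu_*(\omega)&=\frac{mh}{32\pi^2F_\pi^2}\int_0^1dt\,\big[gI_0(-t\omega)+\tfrac{25}9g_1I_0(\Delta-t\omega)\big],\\ \delta\xi(\omega)&=-\frac{mh}{16\pi^2F_\pi^2}\int_0^1dt\,t(1-t)\big[gI_1(-t\omega)-\tfrac59g_1I_1(\Delta-t\omega)\big],\end{aligned}\tag{24}$$

where $I_n(x)$ denotes $I_n$ with $\Delta$ replaced by $x$. I define $\mu_*$ and $\xi$ as the real parts of the couplings at resonance. This means subtracting the real parts of (24) at $\omega=\Delta$.

The subtraction makes $\delta\xi$ finite. In $\delta\mu_*$ it leaves a divergence proportional to $\omega-\Delta$, which is also the form of the subtracted $S^\dagger\cdot\dot B$ term. Such a term cancels the delta propagator and only shifts $\delta\beta$. It drops out of $\gamma_{M1M1}$, which depends on $\delta\mu_*(0)+\Delta\,\delta\mu_*'(0)$.

All other spin dependent integrals above converge. **The four spin polarizabilities are thus finite without a two-photon counterterm.**

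The remaining divergences of $\alpha$ and $\beta$ are logarithmic, with coefficients independent of $M$ and $\Delta$. Working in $d$ dimensions therefore adds only constants. I absorb these and the tadpole constants in $\delta\alpha$ and $\delta\beta$.

To evaluate the $h\mu_*$ terms, use

$$\langle d_0\rangle_N=\int_0^1dt\,I_1(t\Delta),\qquad I_0(x)-\int_0^1dt\,I_0(x-t\Delta)=-\Delta\int_0^1dt\,(1-t)I_1(x-t\Delta).$$

Everything then reduces to the moments $j_k^\pm=\int_0^1dt\,t^kj(\pm t\Delta)$ of $j(x)={\rm Re}\,xJ(x)$. Analytic continuation gives $j(-x)=j(x)-\pi x/\sqrt{M^2-x^2}$ for $0<x<M$, and $j(-x)=j(x)$ for $x>M$.

Put $\eta=M/\Delta<1$, $L={\rm arccosh}(1/\eta)$ and $W=L\sqrt{1-\eta^2}$. The substitution $x=M\cosh\varphi$ yields

$$\begin{aligned}j_0^\pm&=W-1\pm\frac{\pi\eta}2,\\ j_1^\pm&=\frac W2-\frac14+\frac{\eta^2L^2}4+\frac{\pi^2\eta^2}{16}(-1\pm2),\\ j_2^\pm&=\frac{1+2\eta^2}3W-\frac19-\frac{2\eta^2}3\pm\frac{\pi\eta^3}3.\end{aligned}\tag{25}$$

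### 3.4 The result

Eqs. (13) and (15) and the leading pole term reproduce the known order $\epsilon^3$:

$$\begin{aligned}\alpha^{(3)}&=\mathcal N\Big[\frac{5\pi g^2}{6M}+h^2\Big(\frac{2J}{27}+\frac{I_2}6\Big)\Big],\qquad\beta^{(3)}=\mathcal N\Big[\frac{\pi g^2}{12M}+\frac{2h^2J}{27}\Big]+\beta_\Delta,\\ \boldsymbol\gamma^{(3)}&=\frac{\mathcal Ng^2}{6M^2}(-5,-1,1,1)+\frac{\mathcal Nh^2}{54}(H+I_3,H,-H,-H)+\frac{\beta_\Delta}{2\Delta}(0,1,0,0).\end{aligned}\tag{26}$$

Collecting (18)–(25), **the complete contribution of order $\epsilon^4$** to the spin polarizabilities is $\boldsymbol\gamma^{(4)}=\boldsymbol\gamma_N+\boldsymbol\gamma_{\rm pole}+\boldsymbol\gamma_h+\boldsymbol\gamma_*$, with

$$\begin{aligned}\boldsymbol\gamma_N&=\frac{\pi\mathcal Ng^2}{24mM}\big(11+22Q,\ 11+4\hat\mu_N,\ 2\mu_v-2\mu_s\tau_3-3,\ -5-2Q\big),\\[4pt] \boldsymbol\gamma_h&=\frac{\mathcal Nh^2}{216m}\begin{pmatrix}(32\lambda m-27+11Q)I_2+(6-4Q)\Delta I_3+4\Delta H\\(2\hat\mu_N-11)I_2+4\Delta H\\(3-\hat\mu_\Delta)I_2-4\Delta H\\(5-Q)I_2-4\Delta H\end{pmatrix},\\[4pt] \boldsymbol\gamma_*&=\frac{\mathcal Nh\mu_*}{18m\Delta}\begin{pmatrix}0\\ g(3\Delta J-6j_0^++2j_0^--2j_1^-)+\frac{25}9g_1(2j_1^+-\Delta J)\\ g(6j_1^--6j_2^--\frac13\Delta J)+\frac59g_1(\Delta J-6j_1^++6j_2^+)\\0\end{pmatrix}.\end{aligned}\tag{27}$$

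For the scalar polarizabilities,

$$\begin{aligned}\alpha^{(4)}={}&\delta\alpha+\mathcal N\ell\Big[\frac{(2+4Q)g^2}m-\frac{2c_2}3\Big]+\frac{\mathcal Nh^2}{108m}\big[(48\lambda m-49+24Q)I_1+(27-18Q)\Delta I_2\big],\\ \beta^{(4)}={}&\delta\beta+\mathcal N\ell\Big[\frac{(4+2\mu_s\tau_3)g^2}m-\frac{2c_2}3\Big]+\frac{\mathcal Nh^2}{108m}(15\hat\mu_\Delta-3\hat\mu_N-49)I_1\\ &-\frac{\mathcal Nh\mu_*}{9m}\Big[g(2\pi\eta+2j_1^-+\ell)-\tfrac{25}9g_1(2j_1^++\ell)\Big].\end{aligned}\tag{28}$$

The counterterms are independent for proton and neutron. They run according to

$$\begin{aligned}\frac{d\,\delta\alpha}{d\ln\bar\mu}&=\frac{\mathcal N}m\Big[(2+4Q)g^2-\tfrac23mc_2-\frac{h^2}{27}(48\lambda m-49+24Q)\Big],\\ \frac{d\,\delta\beta}{d\ln\bar\mu}&=\frac{\mathcal N}m\Big[(4+2\mu_s\tau_3)g^2-\tfrac23mc_2-\frac{h^2}{27}(15\hat\mu_\Delta-3\hat\mu_N-49)-\frac{h\mu_*}9\big(g-\tfrac{25}9g_1\big)\Big].\end{aligned}\tag{29}$$

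### 3.5 Checks

1. The same kernels generate the nucleon and the delta loops. The vector $\boldsymbol\gamma_N$ agrees for both nucleons with Eq. (5) of Kumar et al. (2000), through $\boldsymbol\gamma=(-\gamma_1-\gamma_3,\gamma_4,\gamma_2+\gamma_4,\gamma_3)$. The $g^2$ and $c_2$ logarithms in (28) agree with Eqs. (15) and (16) of Bernard et al. (1994).

2. If $\Delta$ is continued to $-M$, the pion and the baryon form a weakly bound pair. The leading electric response then scales as the reduced mass to the power $3/2$ times the squared effective dipole charge. This requires the factor $1-3M/2m-2qQM/m$. Setting $z/2s\to M$ at large $z$ in (15), (18) and (19) gives this factor for both $E^2$ and $O_{EE}$.

3. The $gh\mu_*$ terms can be tested with the sum rule
$$\gamma_0=\frac2\pi\int\frac{d\omega\,q_\pi}{\omega^4}\big(|M_{1-}|^2-|M_{1+}|^2+6\,{\rm Re}\,E_{1+}^*M_{1+}+\dots\big).$$
For $M\ll\omega\ll\Delta$ the static charged pion multipoles are $(E_{1+},M_{1+},M_{1-})=(\frac1{12},-\frac14,\frac12)\sqrt2eg/(8\pi F_\pi)$. Delta exchange adds $\delta M_{1+}=-\frac12\delta M_{1-}=-\sqrt2eh\mu_*\omega^2/(432\pi F_\pi m\Delta)$. Their interference yields $[2\mathcal Ngh\mu_*/(27m\Delta)]\ln(\Delta/M)$, in agreement with (30) below.

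### 3.6 Resonance saturation

Following Kambor (1997), the effect of the delta on the couplings of HBChPT is found by expanding in $\eta$ at fixed $\Delta$. I also keep the on-shell couplings fixed. With $L_0=\ln(2\Delta/M)$, and up to terms of order $\eta^2L_0^2$,

$$\begin{aligned}\boldsymbol\gamma_h&=\frac{\mathcal Nh^2}{54m\Delta}\big(2L_0+32\lambda m-23+7Q,\ 2L_0-13+2\hat\mu_N,\ 5-2L_0-\hat\mu_\Delta,\ 7-Q-2L_0\big),\\ \boldsymbol\gamma_*&=\frac{\mathcal Nh\mu_*}{9m\Delta}\Big(0,\ g\big(\tfrac94-L_0-2\pi\eta\big)-\tfrac{25}{36}g_1,\ g\big(\tfrac13L_0-\tfrac5{12}\big)+\tfrac{25}{108}g_1,\ 0\Big).\end{aligned}\tag{30}$$

No inverse powers of $M$ occur, and the delta terms in (28) stay finite as $M\to0$. The delta thus decouples. Its contributions to $\boldsymbol\gamma$ start at order $p^5$ of HBChPT.

At order $\epsilon^3$, Kambor found that the leading term in $\eta$ gives most of the delta effect. This is no longer true at order $\epsilon^4$. With the parameters of Section 4, the $\eta^0$ terms of $\boldsymbol\gamma_*$ are $(0,-0.32,+0.36,0)\times10^{-4}\,{\rm fm}^4$. The full result is $(0,-1.49,-0.36,0)\times10^{-4}\,{\rm fm}^4$.

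The reason is that these graphs contain $\pi N$ intermediate states along with the delta. They produce corrections enhanced by powers of $\pi$, such as $2\pi\eta\approx3$.

## 4 Application: spin polarizabilities of the nucleon

I take $M=139.6$, $F_\pi=92.2$, $m=938.9$ and $\Delta=293$ MeV, together with $g=1.27$, $\mu_v=4.706$, $\mu_s=0.880$ and $R_{EM}=-0.025$.

Up to relative order $\epsilon^2$, the vertices (3), (4) and (7) give the widths

$$\Gamma_{\pi N}=\frac{h^2q_\pi^3m_\Delta}{24\pi F_\pi^2m},\qquad\Gamma_{\gamma N}=\frac{e^2\mu_*^2q_\gamma^3m_\Delta}{72\pi m^3},$$

where $q_\pi$ and $q_\gamma$ are the decay momenta. Widths of 117 MeV and 0.67 MeV lead to $h\approx2.2$ and $\mu_*\approx8.0$.

The remaining input is less certain. I use the spin-flavour relations $g_1=9g/5$ and $\hat\mu_\Delta=\hat\mu_N$, the corresponding sign $h\mu_*>0$, and $\lambda=1/m$. Substitution in (23), (26) and (27) gives the following values, in units of $10^{-4}\,{\rm fm}^4$.

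| | $\gamma_{E1E1}$ | $\gamma_{M1M1}$ | $\gamma_{M1E2}$ | $\gamma_{E1M2}$ | $\gamma_0$ |
|---|---|---|---|---|---|
| order $\epsilon^3$ | −5.33 | 1.59 | 1.01 | 1.01 | 1.72 |
| $\boldsymbol\gamma_N$, proton | 4.38 | 4.43 | 0.62 | −0.93 | −8.50 |
| $\boldsymbol\gamma_N$, neutron | 1.46 | 3.49 | 1.08 | −0.66 | −5.37 |
| $\boldsymbol\gamma_{\rm pole}$ | −0.41 | 0.81 | 0.39 | −0.41 | −0.39 |
| $\boldsymbol\gamma_h$, proton | 0.43 | 0.04 | −0.10 | 0.05 | −0.43 |
| $\boldsymbol\gamma_h$, neutron | 0.26 | −0.04 | −0.06 | 0.07 | −0.24 |
| $\boldsymbol\gamma_*$ | 0 | −1.49 | −0.36 | 0 | 1.85 |
| **sum, proton** | −0.9 | 5.4 | 1.6 | −0.3 | −5.7 |
| **sum, neutron** | −4.0 | 4.4 | 2.1 | 0.0 | −2.4 |

Of the four spin polarizabilities, only $\gamma_{E1E1}$ depends on $\lambda$. It changes by $0.72(\lambda m-1)$ for both nucleons. The delta magnetic moments enter only $\gamma_{M1E2}$, where they contribute about $-0.1$.

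The $h^2$ loops are small. The loops with a magnetic transition are not: they cancel more than half of the leading pole contribution, $\beta_\Delta/2\Delta=2.6$, to $\gamma_{M1M1}$. These graphs are absent at accuracy $\epsilon^3+p^4$, and resumming recoil corrections does not generate them.

They move $\gamma_0$ of the proton towards the sum rule value $-0.94\pm0.15$ (Holstein and Scherer 2014). They are too small, however, to compensate the large nucleon term $\boldsymbol\gamma_N$.

## 5 Conclusions

All six dipole polarizabilities have been obtained to complete one-loop order in the small scale expansion. The spin polarizabilities are fixed by couplings which belong to other processes. The scalar polarizabilities contain free counterterms, as in HBChPT, so their values are not predicted, but their non-analytic terms and their running are.

Loops with a magnetic $N\Delta$ transition are comparable to the delta pole itself. Resonance saturation misses most of their effect if only the leading power of $M_\pi/\Delta$ is kept.

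For the couplings used here, the delta does not cure the slow convergence of the heavy baryon series for $\gamma_0$. A natural next step is to combine the magnetic loops with a covariant resummation of the recoil terms.
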